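\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\X}{\tilde{X}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ee}{\mathrm{e}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\begin{document}
\title{A Short Proof of Lim's Theorem\\ on Minimal Volume Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Lim found the minimal volume entropy of a finite graph and showed that exactly one normalized metric attains
it. We deduce her whole theorem from the definition of the entropy and the inequality $\log t\leq t-1$.

\medskip
S.~Lim a calcul\'e l'entropie volumique minimale d'un graphe fini et montr\'e qu'une seule distance normalis\'ee
l'atteint. Nous d\'eduisons tout son th\'eor\`eme de la d\'efinition de l'entropie et de l'in\'egalit\'e
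$\log t\leq t-1$.
\end{abstract}

\paragraph{1. Introduction}
The volume entropy of a closed Riemannian manifold is the exponential rate at which balls grow in its universal
cover. In nonpositive curvature, A.~Manning \cite{Man} identified it with the topological entropy of the geodesic
flow. By theorems of A.~Katok \cite{Kat} for surfaces and of G.~Besson, G.~Courtois and S.~Gallot \cite{BCG} in
higher dimension, a negatively curved locally symmetric metric has the least entropy among the metrics of the
same volume.

\medskip
On a finite graph, a metric is a choice of edge lengths, and it is normalized if these add up to one. The
corresponding problem was solved by S.~Lim \cite{Lim}.

\medskip
\noindent\textbf{Theorem} (Lim). {\it Suppose that every vertex $x$ of a finite connected graph $X$ has valency
$k_x+1\geq3$, and put
$$H=\frac12\sum_{x\in VX}(k_x+1)\log k_x .$$
Then every normalized metric $\ell$ on $X$ has volume entropy at least $H$. Equality holds if and only if every
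edge $e$, with endpoints $i(e)$ and $t(e)$, has length
$$\ell(e)=\frac{\log(k_{i(e)}k_{t(e)})}{2H}.$$}

The regular case was obtained independently by I.~Kapovich and T.~Nagnibeda \cite{KN}, and is implicit in work of
I.~Rivin \cite{Riv}. C.~McMullen \cite{McM} gave another approach, within a study of Perron--Frobenius matrices.
Recently S.~Sabourau \cite{Sab} proved by elementary means that equilateral trivalent graphs are minimizers among
all graphs of a given rank. S.~Karam and S.~Sabourau \cite{KS} extended his method to balls of every radius,
noting that their argument does not recover the uniqueness of the entropy minimizers. The comparison in these two
results is with a regular tree, so they do not give the value $H$ for an irregular graph.

Lim's proof has two parts. The first characterizes the entropy as the only exponent for which a linear system,
indexed by the oriented edges, has a positive solution. It uses the irreducibility of the edge adjacency matrix,
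the Perron--Frobenius theorem, the continuity of the leading eigenvalue, the existence of the limit defining the
entropy, and a two-sided count of paths. The second part applies the inequality of arithmetic and geometric means
to the solution.

We show that the first part can be dropped, even for uniqueness. For any $s$ larger than the entropy, integrating
$\ee^{-s\,\mathrm{dist}}$ over the branches of the universal cover gives positive numbers which satisfy the linear
system as an \emph{inequality} (Lemma~\ref{branch}). From them we obtain one estimate, (\ref{key}) below, in which
$2(s-H)$ dominates a finite sum of nonnegative terms. This is the lower bound. If the entropy equals $H$, each
term tends to zero as $s$ decreases to $H$, and six of the terms determine the length of a given edge. No
eigenvector or limiting vector is constructed, and no outside result is used. The proof occupies Sections 2
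and~3, and the ideas it borrows are listed in the remark that follows it. The same estimate shows that the minimum
is stable (Corollary~\ref{stable}), and it applies directly to graphs of groups (Section~4).

\paragraph{2. Volume entropy and branch growth}
Let $X$ and $H$ be as in the theorem; loops and multiple edges are allowed. We keep the notation of \cite{Lim}:
$VX$ is the set of vertices, $EX$ is the set of oriented edges, and $e\in EX$ goes from $i(e)$ to $t(e)$ and has
reverse $\bar e\neq e$. Since $k_x+1$ oriented edges end at $x$,
\begin{equation}\label{H}
\sum_{e\in EX}\log k_{t(e)}=2H.
\end{equation}
A {\it metric} is a function $\ell:EX\to(0,\infty)$ with $\ell(\bar e)=\ell(e)$. It gives the universal covering
tree $\X$ a distance $d$ and a length measure, which we also call $\ell$. Its {\it volume} and {\it volume entropy}
are
$$\vol(\ell)=\frac12\sum_{e\in EX}\ell(e),\qquad
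h(\ell)=\limsup_{r\to\infty}\frac1r\log\ell(B(o,r)),$$
where $B(o,r)$ is a ball in $\X$. By the triangle inequality the center $o$ is irrelevant. Clearly
$0\leq h(\ell)<\infty$, and $h(\alpha\ell)=h(\ell)/\alpha$ for $\alpha>0$.

We write $e\to f$ if $t(e)=i(f)$ and $f\neq\bar e$. We then call $(e,f)$ a {\it turn}, $f$ a {\it successor} of
$e$, and $e$ a {\it predecessor} of $f$. An edge $e$ has $k_{t(e)}$ successors and $k_{i(e)}$ predecessors.

The {\it branch} $T_e\subset\X$ is the union of a lift of $e$ and of everything that lies beyond it, as seen from
the initial vertex $o_e$ of this lift. We call $o_e$ its root. Up to a deck transformation, the branch does not
depend on the lift. Both lemmas below rest on the following description.

\medskip
\noindent$(*)$\quad{\it $T_e$ is a segment of length $\ell(e)$ starting at $o_e$, to the far end of which the
branches $T_f$ with $e\to f$ are attached by their roots.}

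\begin{lem}\label{model}
The metric $\ell_0(e)=\frac12\log(k_{i(e)}k_{t(e)})$ has volume $H$ and entropy at most $1$.
\end{lem}

\noindent{\it Proof.} The volume is given by (\ref{H}). Let $N_e(r)$ be the number of points of $T_e$ at distance
$r>0$ from the root, and let $K=\max_x k_x$. We claim that
$$N_e(r)\leq \ee^{r}\sqrt{K/k_{i(e)}}.$$
All edges have length at least $\log2$, so we may argue by induction on $\lfloor r/\log 2\rfloor$. If
$r\leq\ell_0(e)$, then $N_e(r)=1$ and the claim holds. Otherwise $(*)$ gives
$$N_e(r)=\sum_{f:\,e\to f}N_f(r-\ell_0(e))\leq k_{t(e)}\,\ee^{r-\ell_0(e)}\sqrt{K/k_{t(e)}}
=\ee^{r}\sqrt{K/k_{i(e)}}.$$
Summing over the branches rooted at a vertex $o$ and integrating in $r$, we get $\ell_0(B(o,r))=O(\ee^r)$. \qed

\begin{lem}\label{branch}
For every metric $\ell$ and every $s>h(\ell)$, the numbers
$$m_e=\int_{T_e}\ee^{-s\,d(o_e,z)}\,d\ell(z)\qquad(e\in EX)$$
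are positive and finite, and $\ \sum_{f:\,e\to f}m_f\leq\ee^{s\ell(e)}m_e$.
\end{lem}

\noindent{\it Proof.} We have $0<m_e\leq\sum_{n\geq0}\ee^{-sn}\ell(B(o_e,n+1))$, and the series converges by the
root test because $s>h(\ell)$. By $(*)$, each $T_f$ with $e\to f$ contributes $\ee^{-s\ell(e)}m_f$ to the integral
$m_e$. \qed

\paragraph{3. Minimal volume entropy}
We can now prove the theorem of the introduction, which reads as follows in our notation.

\begin{theo}\label{main}
If $\vol(\ell)=1$, then $h(\ell)\geq H$, with equality if and only if $\ell=\ell_0/H$.
\end{theo}

\noindent{\it Proof.} Give each turn $(e,f)$ the weight $w_{ef}=1/k_{t(e)}=1/k_{i(f)}$. Counting successors and
predecessors, we find
\begin{equation}\label{marginals}
\sum_{f:\,e\to f}w_{ef}=1\quad\text{for every }e,\qquad\quad
\sum_{e:\,e\to f}w_{ef}=1\quad\text{for every }f.
\end{equation}
For $s>h(\ell)$, take the numbers $m_e$ of Lemma~\ref{branch} and set
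$$\tau_{ef}=\frac{k_{t(e)}\,m_f}{\ee^{s\ell(e)}\,m_e}.$$
That lemma says that $\sum_{f:\,e\to f}w_{ef}(\tau_{ef}-1)\leq0$ for every $e$. In the sum of
$w_{ef}\log\tau_{ef}$ over all turns, the terms $\log m_f$ and $-\log m_e$ cancel by (\ref{marginals}), which
leaves
$$\sum_{e\to f}w_{ef}\log\tau_{ef}=\sum_{e\in EX}\bigl(\log k_{t(e)}-s\ell(e)\bigr)=2H-2s.$$
Subtracting, we obtain
\begin{equation}\label{key}
\sum_{e\to f}w_{ef}\,\bigl(\tau_{ef}-1-\log\tau_{ef}\bigr)\ \leq\ 2(s-H).
\end{equation}
Every term on the left is nonnegative. Hence $s\geq H$ for all $s>h(\ell)$, that is, $h(\ell)\geq H$. By
Lemma~\ref{model}, the metric $\ell_0/H$ has volume $1$ and entropy at most $H$, so it attains this bound.

Conversely, assume that $h(\ell)=H$, and let $s$ decrease to $H$. The function $t-1-\log t$ is bounded away from
$0$ outside any neighborhood of $t=1$, so (\ref{key}) forces $\tau_{ef}\to1$ for every turn. Fix an edge $e$. As
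$k_{t(e)}\geq2$, it has two distinct successors $f$ and $g$. The edges $\bar e,f,g$ are distinct and start at
$t(e)$, so $(e,g)$, $(\bar f,\bar e)$ and $(\bar f,g)$ are turns. Therefore
\begin{equation}\label{three}
q_e:=\frac{k_{t(e)}\,m_{\bar e}}{\ee^{s\ell(e)}\,m_e}
=\frac{\tau_{eg}\,\tau_{\bar f\bar e}}{\tau_{\bar fg}}
\end{equation}
tends to $1$. The same holds for $q_{\bar e}$, and thus for
$q_eq_{\bar e}=k_{i(e)}k_{t(e)}\,\ee^{-2s\ell(e)}$. This means that $2H\ell(e)=\log(k_{i(e)}k_{t(e)})$. \qed

\medskip
\noindent{\it Remark.} The closest earlier argument is that of \cite[Section 3]{Lim}. The cancellation behind
(\ref{key}), the use of a third edge, and the comparison of $e$ with $\bar e$ all appear there, for an exact
Perron--Frobenius eigenvector. The factors $k_{i(e)}^{-1/2}$ in Lemma~\ref{model} form that eigenvector at the
minimum. The relations (\ref{marginals}) say that the non-backtracking random walk preserves the uniform measure
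on $EX$, a fact which N.~Alon, S.~Hoory and N.~Linial \cite{AHL} combined with the concavity of the logarithm to
count paths. Working at an exponent $s$ above the entropy, and then letting $s$ decrease, is a device of
S.~J.~Patterson \cite{Pat}, also used in \cite{BCG}. Lemma~\ref{branch} is a geometric form of the classical
construction of subinvariant vectors from convergent series (see \cite{Sen}). For such series on metric graphs see
\cite{KL}, and for induction on branches see \cite{Kar}. What we add is the observation that the inequality of
Lemma~\ref{branch} suffices for the whole theorem, once the remainder terms in (\ref{key}) are kept.

\medskip
These terms also control the metrics whose entropy is nearly minimal.

\begin{cor}\label{stable}
Let $\vol(\ell)=1$ and $\varepsilon=2K(h(\ell)-H)$, where $K=\max_xk_x$. Then, for every edge $e$,
$$|h(\ell)\,\ell(e)-\ell_0(e)|\leq3\bigl(\varepsilon+\sqrt{2\varepsilon}\bigr).$$
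\end{cor}

\noindent{\it Proof.} We use the inequality $\ee^u-1-u\geq u^2/(2+|u|)$, which is clear for $u\geq0$ and is
equivalent to $\tanh(|u|/2)\leq|u|/2$ for $u<0$. Let $s>h(\ell)$ and $\delta=2K(s-H)$. By (\ref{key}), each
$u=\log\tau_{ef}$ satisfies $u^2\leq\delta(2+|u|)$, whence $|u|\leq\delta+\sqrt{2\delta}$. By (\ref{three}), the
number $2(\ell_0(e)-s\ell(e))=\log(q_eq_{\bar e})$ is a signed sum of six such logarithms. Now let $s$ decrease to
$h(\ell)$. \qed

\paragraph{4. Minimal entropy for graphs of groups}
Lim extends her theorem to graphs of groups by passing to a free subgroup of finite index. With the proof above,
it is enough to change the weights.

Let $(X,G_\bullet)$ be a finite connected graph of finite groups. Its fundamental group acts on the Bass--Serre
tree $T$ without inversion and with quotient $X$, and if $i(f)=x$, then $|G_x|/|G_f|$ lifts of $f$ start at each
lift of $x$ (see \cite{Ser}). The lifts of $x$ thus have valency $k_x+1=\sum_{i(f)=x}|G_x|/|G_f|$. The entropy of a
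metric $\ell$ on $X$ is now measured in $T$. We define $\ell_0$ as before, and put
$$\vol(\ell)=\frac12\sum_{e\in EX}\frac{\ell(e)}{|G_e|},\qquad
H=\frac12\sum_{x\in VX}\frac{(k_x+1)\log k_x}{|G_x|}=\frac12\sum_{e\in EX}\frac{\log k_{t(e)}}{|G_e|}.$$

\begin{prop}[{\cite[Section 4]{Lim}}]
Suppose that $k_x\geq2$ for every $x$. If $\vol(\ell)=1$, then $h(\ell)\geq H$, with equality if and only if
$\ell=\ell_0/H$.
\end{prop}

\noindent{\it Proof.} Let $t(e)=i(f)=x$. The number $n_{ef}$ of lifts of $f$ among the successors of a given lift
of $e$ is $|G_x|/|G_f|$ if $f\neq\bar e$, and one less if $f=\bar e$. Call $(e,f)$ a turn when $n_{ef}>0$. Then
$(*)$ and Lemmas \ref{model} and~\ref{branch} hold with the same proofs, each successor $f$ of $e$ being counted
$n_{ef}$ times. In place of (\ref{marginals}), the weights $w_{ef}=n_{ef}/(k_x|G_e|)$ satisfy
$$\sum_{f:\,e\to f}w_{ef}=\frac1{|G_e|},\qquad
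\sum_{e:\,e\to f}w_{ef}=\frac1{k_x}\left(\frac{k_x+1}{|G_f|}-\frac1{|G_f|}\right)=\frac1{|G_f|}.$$
With the same formula for $\tau_{ef}$, we therefore have $\sum_{e\to f}w_{ef}(\tau_{ef}-1)\leq0$ and
$$\sum_{e\to f}w_{ef}\log\tau_{ef}=\sum_{e\in EX}\frac{\log k_{t(e)}-s\ell(e)}{|G_e|}=2H-2s,$$
so (\ref{key}) holds. For (\ref{three}), take $f$ and $g$ to be the images in $X$ of two distinct successors of a
lift of $e$. The three pairs occurring there are images of turns of $T$, hence are turns. The rest of the proof of
Theorem~\ref{main} is unchanged. \qed

\end{document}
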